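\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\iw}{\mathfrak{i}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem*{defn}{Definition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{diamondtheorem}{Diamond Property}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

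\begin{document}

\title[The Bernstein center modulo $\ell$]{Base Change for the Bernstein Center and Its Failure Modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field of residue characteristic $p$, and let $\fZ_R$ be its Bernstein center with coefficients in a ring $R$. I prove that for $\ell \neq p$ the reduction map $\fZ_{\Z_\ell} \to \fZ_{\F_\ell}$ need not be surjective. It fails already for $\Spin_7(\Q_3)$ and $\ell = 7$. More precisely, for every split, simply-connected, almost-simple group and every Coxeter prime $\ell$, I compute the unipotent factor of the center over all coefficient rings. The cokernel of base change is governed by the cycles of an explicit finite graph, and such cycles exist exactly in types $B_n$ ($n \geq 3$), $D_n$ ($n \geq 5$), $E_6$ and $E_7$. One lemma in the proof uses Rostami's method of solving the equations of the center by length-increasing conjugations.
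\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field with residue field $\F_q$ of characteristic $p$, and let $G$ be the group of $F$-points of a connected reductive $F$-group. The \emph{Bernstein center} of $G$ over a commutative ring $R$ is the ring $\fZ_R$ of endomorphisms of the identity functor on smooth $R[G]$-modules. Bernstein \cite{Ber} determined $\fZ_{\C}$. For $\GL_n$ and a prime $\ell \neq p$, Helm \cite{Helm} described the center with $\ell$-adic integer coefficients, and Helm and Moss \cite{HM} identified it with a ring of functions on Langlands parameters. For general $G$, Dat, Helm, Kurinczuk and Moss proved that Hecke algebras over $\Z_\ell$ are finite over their centers \cite{DHKM1}, and they described the center at banal primes \cite{DHKM2}.

The \emph{integral} center $\fZ_{\Z_\ell}$ is a subring of $\fZ_{\Q_\ell}$, so one can study it with characters and Langlands parameters. The \emph{modular} center $\fZ_{\F_\ell}$ has no such embedding. To transfer information from one to the other, one needs the answer to a basic question:
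\begin{center}
\emph{Is every element of $\fZ_{\F_\ell}$ the reduction of an element of $\fZ_{\Z_\ell}$?}
\end{center}
At each level the center commutes with \emph{flat} base change (see \S3 of \cite{DHKM1}), but this says nothing about reduction modulo $\ell$. I know of no earlier work that decides the question.

The neighboring cases all suggest that the answer is yes. It is yes for a finite group, where the class sums are a basis of the center over every ring. It is yes for Iwahori-Hecke algebras, by work of Bernstein and Lusztig \cite{Lus89}, and for pro-$p$ Iwahori-Hecke algebras, by work of Vign\'eras \cite{Vig}. A theorem of Rostami \cite{Ros} explains the Iwahori case directly. It says that every non-translation in an affine Weyl group can be conjugated by simple reflections, first preserving its length and then increasing it. Each such step solves one equation of the center for one unknown, and no step involves a division. The solution space therefore cannot grow modulo $\ell$.

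In this paper I turn to the Bernstein center and show that the answer is \emph{no}. At the primes considered here, the same elimination handles the Iwahori-Hecke algebras that arise, and an argument on the building then disposes of every equation except finitely many, which live inside the hyperspecial subgroups. Brauer trees reduce those to the incidence matrix of a graph. Each cycle of the graph produces a central element modulo $\ell$ that has no lift.

\subsection{Statement of results}

\begin{center}
\emph{The objects named here are defined in \S\ref{Snotation} and \S\ref{Sfamilies}.}
\end{center}

Let $G$ be split, simply-connected and almost-simple, with Coxeter number $h$. A prime $\ell \neq p$ is a \emph{Coxeter prime} iff $q$ has multiplicative order $h$ modulo $\ell$. Fix such a prime, and let $\ell^a$ be the largest power of $\ell$ dividing $q^h - 1$. Let $\cO$ be the ring of integers of a sufficiently large finite extension of $\Q_\ell$. For a commutative $\cO$-algebra $R$, let $\fU_R$ be the unipotent direct factor of $\fZ_R$, and let $R[\ell^a]$ be the $\ell^a$-torsion of $R$.

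\begin{maintheorem}
For every commutative $\cO$-algebra $R$ there is an exact sequence, natural in $R$,
\begin{equation*}
0 \longrightarrow \fU_{\cO} \otimes_{\cO} R \longrightarrow \fU_R \longrightarrow R[\ell^a]^{\oplus b} \longrightarrow 0 ,
\end{equation*}
where $b$ depends only on the type of $G$:
\begin{equation*}
\begin{array}{c|ccccc}
\textup{type} & B_n \ (n \geq 3) & D_n \ (n \geq 5) & E_6 & E_7 & \textup{all others} \\ \hline
b & 1 & 2 & 2 & 3 & 0
\end{array}
\end{equation*}
\end{maintheorem}

The proof also determines $\fU_R$ itself (Proposition \ref{Pkernel}).

\begin{corollary}
If $b > 0$ then $\fZ_{\Z_\ell} \to \fZ_{\F_\ell}$ is not surjective. In particular, it is not surjective for $G = \Spin_7(\Q_3)$ and $\ell = 7$.
\end{corollary}

\begin{remark}
The Corollary answers the question above. The \emph{size} of the cokernel is computed here only for the unipotent factor and only at Coxeter primes. When $b = 0$, I make no claim about other factors or other primes.
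\end{remark}

\subsection{Outline of paper}

In \S\ref{Snotation}, I fix notation. In \S\ref{Sunipotent}, I list the known facts about unipotent representations and Brauer trees on which the proof depends. In \S\ref{Sfamilies}, I express the depth-zero center as a linear system indexed by the faces of an alcove.

In \S\ref{Slemmas}, I prove four lemmas about Hecke algebras and finite groups. Rostami's theorem enters in Lemma \ref{Ldiamond}.

In \S\ref{Sproof}, I prove the Main Theorem by solving the linear system in three stages: at the faces that are not hyperspecial vertices, then outside the hyperspecial subgroups, and finally inside them.

In \S\ref{Sapplication}, I write down a central element that does not lift. The smallest example is drawn in \S\ref{Sfigures}.

\subsection{Acknowledgements}

The elimination in Lemma \ref{Ldiamond} is the argument of \cite{Ros}, and the equations to which it applies go back to Haines \cite{Hai}. In characteristic zero, the description of central elements by compatible families is due to Bezrukavnikov, Kazhdan and Varshavsky \cite{BKV} and to Bhattacharya and Chen \cite{BC}. The unipotent factor was introduced by Lanard \cite{Lan}. Centers of finite groups of Lie type were compared with centers of their Hecke algebras by Geck and Rouquier \cite{GR}.

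\section{Notation and Setup} \label{Snotation}

From now on $G$, $h$, $\ell$ and $a$ are as in the Main Theorem, and $n$ is the rank of $G$. Since $\ell$ is a prime, the length of an element $w$ of a Coxeter group is written $|w|$.

\subsection{Parahoric subgroups}

Fix an alcove in the building of $G$, and let $S$ be the corresponding set of $n+1$ affine simple reflections. A proper subset $J \subset S$ determines a face of the alcove. The stabilizer of this face is the parahoric subgroup $P_J$, because $G$ is simply-connected. Let $P_J^+$ be its pro-$p$ radical and set $\sG_J = P_J / P_J^+$. If $J \subset J'$ then $P_{J'}^+ \subset P_J^+ \subset P_J \subset P_{J'}$, and I write $R_J^{J'}$ for Harish-Chandra induction from $\sG_J$ to $\sG_{J'}$.

Let $X \subset S$ be the set of hyperspecial nodes. For $x \in X$, I abbreviate the index $S \setminus \{x\}$ to $x$, as in $P_x$, $\sG_x$ and $R_J^x$.

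\begin{defn}
A proper subset $J \subset S$ is \emph{Large} iff $J = S \setminus \{x\}$ for some $x \in X$. Otherwise it is \emph{Small}.
\end{defn}

The order of $\sG_J$ is a power of $q$ times $\prod_i (q^{d_i} - 1)$, where the $d_i$ are the degrees of its Weyl group. If $J$ is large then one degree equals $h$ and the others are smaller. If $J$ is small then the roots of $\sG_J$ form a proper subsystem and all degrees are smaller than $h$. Therefore:
\begin{equation} \label{Eorders}
\ell^a \text{ exactly divides } |\sG_x|, \qquad \ell \nmid |\sG_J| \text{ for small } J .
\end{equation}

\subsection{Coefficients}

Let $E$ be a finite extension of $\Q_\ell$ with ring of integers $\cO$. I take $E$ large enough to contain $\sqrt{q}$, to split all the groups $\sG_J$, and to define the finitely many generators $T_s$ in \textbf{U3} below. The central idempotent of an irreducible character $\chi$ is written $e_\chi$.

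For a $\Z[1/p]$-algebra $R$, let $\cH_R$ be the convolution algebra of locally constant, compactly supported functions $G \to R$, with $P_\emptyset^+$ of volume $1$. Let $e_J \in \cH_R$ be the idempotent of $P_J^+$. I identify $R[\sG_J]$ with the functions in $e_J \cH_R e_J$ that are supported on $P_J$. For an arbitrary facet $\sigma$ of the building, $P_\sigma^+$ and $e_\sigma$ are defined by conjugation. If $f \in \cH_R$ and $\Omega \subset G$ is open and closed, then $f|_\Omega$ is the function equal to $f$ on $\Omega$ and zero elsewhere.

\section{Unipotent Representations} \label{Sunipotent}

\begin{center}
\emph{This section contains only known results, stated in the form used later.}
\end{center}

\subsection{Cuspidal pairs and their Hecke algebras}

\begin{defn}
A \emph{Cuspidal Pair} is a pair $\fs = (J, \rho)$, where $J \subset S$ is proper and $\rho$ is a cuspidal unipotent representation of $\sG_J$ over $E$. It is \emph{Small} iff $J$ is small. The \emph{Iwahori Pair} is $\iw = (\emptyset, 1)$.
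\end{defn}

The following facts are due to Lusztig \cite[\S1]{Lus95}, Morris \cite{Mor93,Mor99}, and Moy and Prasad \cite{MP}.

\begin{itemize}
\item \textbf{U1} An irreducible representation of $\sG_{J'}$ is unipotent iff it occurs in $R_J^{J'} \rho$ for a cuspidal pair $(J, \rho)$ with $J \subset J'$. The pair is then unique. Harish-Chandra restriction of a unipotent representation has only unipotent constituents.

\item \textbf{U2} Consider the representations $\ind_{P_J}^G \rho$, where $(J, \rho)$ is either a cuspidal pair or consists of a maximal $J$ and any irreducible cuspidal $\rho$. There is no nonzero map between the representations attached to two different pairs. If $J$ is maximal then the endomorphism ring is $E$.

\item \textbf{U3} Let $\fs = (J, \rho)$ be a cuspidal pair with $J$ not maximal. Then $\End_G(\ind_{P_J}^G \rho)$ is the Iwahori-Hecke algebra of an irreducible affine Weyl group $W_\fs$. Its simple reflections are indexed by $S \setminus J$, and
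\begin{equation*}
(T_s + 1)(T_s - q_s) = 0
\end{equation*}
with $q_s$ a positive integral power of $q$. The group $W_\fs$ lies in the affine Weyl group of $G$ and normalizes $J$, and $T_w$ spans the endomorphisms supported on $P_J w P_J$. For $J \subset J'$, the $T_w$ with $w$ in the subgroup $W_{\fs, J'}$ generated by $J' \setminus J$ form a basis of $\End(R_J^{J'} \rho)$.
\end{itemize}

The \emph{index character} $\iota_\fs$ of this Hecke algebra is defined by $T_s \mapsto q_s$. I write $q_w = \iota_\fs(T_w)$.

\subsection{The principal block of a hyperspecial quotient}

Fix $x \in X$. The principal $\ell$-block of $\sG_x$ has cyclic defect group of order $\ell^a$, so it has a Brauer tree. The edges of the tree are the projective indecomposable lattices of the block. The character of such a lattice is the sum of the two ends of its edge, where the exceptional vertex stands for the sum of the exceptional characters.

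The characters of the block and their multiplicities come from Lusztig's work on Coxeter orbits \cite{Lus76}. The shape of the tree was conjectured by Hiss, L\"ubeck and Malle \cite{HLM}. It was proved by Fong and Srinivasan \cite{FS} for classical groups and completed by Dudas and Rouquier \cite{DR}; see also \cite{Gec,CDR}.

\begin{itemize}
\item \textbf{BT1} The unipotent characters outside the principal block have defect zero. Those inside it have degree prime to $\ell$ and are the non-exceptional vertices. The exceptional characters are cuspidal.

\item \textbf{BT2} Deleting the exceptional vertex leaves a disjoint union of paths, called \emph{branches}. The branches are the nonempty intersections of the block with the Harish-Chandra series of cuspidal pairs. The branch of $\fs = (J, \rho)$ is a path $\chi_0, \ldots, \chi_r$ with $r = n - |J|$, and $\chi_r$ is joined to the exceptional vertex. The multiplicity of $\chi_i$ in $R_J^x \rho$ is $\binom{r}{i}$. If $r > 0$, then $\chi_0$ corresponds to the index character of $\End(R_J^x \rho)$.

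\item \textbf{BT3} The small pairs with $J \subset S \setminus \{x\}$ that label a branch are $\iw$ and the following, listed by the type of $J$:
\begin{equation*}
\begin{array}{c|cccc}
G & B_n, C_n \ (n \geq 3), \ F_4 & D_n \ (n \geq 5), \ E_6 & E_7 & E_8 \\ \hline
J & B_2 & D_4 & D_4, \ E_6^{(2)} & D_4, \ E_6^{(2)}, \ E_7^{(2)}
\end{array}
\end{equation*}
A superscript $(2)$ means that both cuspidal unipotent representations occur. In the remaining types only $\iw$ occurs.
\end{itemize}

I call a branch \emph{small} iff its cuspidal pair is small. Every other branch is a single cuspidal character.

\begin{defn}
The \emph{Branch Graph} $\Gamma$ is the following bipartite graph. Its vertices are the nodes $x \in X$ and the small cuspidal pairs that label a branch of some $\sG_x$. There is an edge $(x, \fs)$ iff $\fs$ labels a branch of $\sG_x$.
\end{defn}

Every $x \in X$ is joined to $\iw$, so $\Gamma$ is connected.

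\section{Compatible Families} \label{Sfamilies}

In this section $R$ is a commutative $\Z[1/p]$-algebra. A smooth $R[G]$-module $V$ has \emph{depth zero} iff it is generated by the submodules $e_J V$. These modules form a direct factor of the category of smooth modules \cite[Appendix]{Dat}. Let $\fZ_R^0$ be the corresponding factor of $\fZ_R$.

\begin{defn}
A \emph{Compatible Family} is a collection of elements $z_J \in e_J \cH_R e_J$, one for each proper $J \subset S$, such that
\begin{itemize}
\item $z_J$ is invariant under conjugation by $P_J$, and
\item $z_{J'} e_J = z_J$ whenever $J \subset J'$.
\end{itemize}
\end{defn}

Given such a family, set $z_\sigma = g z_J g^{-1}$ when $\sigma$ is the translate by $g$ of the face $J$. The first condition makes this well-defined.

\begin{lemma} \label{Lfamilies}
The ring $\fZ_R^0$ is isomorphic to the ring of compatible families. The element corresponding to $(z_J)$ acts on each $e_J V$ by $z_J$.
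\end{lemma}

\begin{proof}
An element $z \in \fZ_R^0$ acts on $\cH_R e_J$ as right multiplication by some $z_J \in e_J \cH_R e_J$. By naturality, $z$ acts on every $e_J V$ by $z_J$. It follows that $(z_J)$ is a compatible family, that it determines $z$, and that $z \mapsto (z_J)$ is multiplicative.

Conversely, let $(z_J)$ be a compatible family. For $V$ of depth zero, the sequence
\begin{equation*}
\bigoplus_{\text{edges } \sigma} e_\sigma V \longrightarrow \bigoplus_{\text{vertices } v} e_v V \longrightarrow V \longrightarrow 0
\end{equation*}
is exact. This is due to Schneider and Stuhler \cite{SS} over $\C$, and to Meyer and Solleveld \cite[Theorem 2.4]{MS} over $\Z[1/p]$. If $v$ is a vertex of $\sigma$ then $z_v$ agrees with $z_\sigma$ on $e_\sigma V$. So the operators $z_\sigma$ induce an endomorphism of $V$. It commutes with $G$, is natural in $V$, and acts on $e_J V$ by $z_J$.
\end{proof}

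For small $J$, let $u_J$ be the sum of the $e_\chi$ with $\chi$ a unipotent character of $\sG_J$. It lies in $\cO[\sG_J]$ by \eqref{Eorders}. For $x \in X$, let $u_x \in \cO[\sG_x]$ be the sum of the idempotents of the blocks that contain a unipotent character.

If $J \subsetneq J'$ then $u_{J'} e_J = u_J$. Indeed, by \textbf{U1} the two sides agree on each irreducible representation of $\sG_{J'}$ other than the exceptional ones, and both sides kill the exceptional ones because these are cuspidal. So $(u_J)$ is a compatible family and defines an idempotent $u \in \fZ_\cO^0$.

\begin{defn}
For a commutative $\cO$-algebra $R$, the \emph{Unipotent Factor} is $\fU_R = u \fZ_R^0$. It consists of the compatible families with $z_J \in u_J \cH_R u_J$ for all $J$.
\end{defn}

\section{Basic Lemmas} \label{Slemmas}

Let $\fs = (J, \rho)$ be a small cuspidal pair. By \eqref{Eorders}, a stable $\cO$-lattice $\rho_\cO$ in $\rho$ is projective and has irreducible reduction. Set
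\begin{equation*}
\Pi_\fs = \ind_{P_J}^G \rho_\cO, \qquad \cA_\fs = \End_G(\Pi_\fs) .
\end{equation*}
The module $\Pi_\fs$ is finitely generated and projective, so $\End_G(\Pi_\fs \otimes R) = \cA_\fs \otimes R$. If $J$ is maximal then $\cA_\fs = \cO$.

\begin{lemma} \label{Lbasis}
If $J$ is not maximal then the $T_w$, $w \in W_\fs$, are an $\cO$-basis of $\cA_\fs$.
\end{lemma}

\begin{proof}
By the Mackey formula and \textbf{U3}, $\cA_\fs$ has a basis of functions $t_w : G \to \End(\rho_\cO)$ with $t_w$ supported on $P_J w P_J$. The value of $t_w$ at a representative of $w$ is invertible, because $\rho_\cO$ has irreducible reduction.

Since $w$ normalizes $J$, the group $P_J \cap w P_J w^{-1}$ maps onto $\sG_J$. Hence $|P_J w P_J / P_J|$ is a power of $p$. The coefficient of the identity in $t_w t_{w^{-1}}$ is this number times a unit, so it is a unit. The coefficient of the identity in $T_w T_{w^{-1}}$ is the unit $q_w$.

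Write $T_w = c_w t_w$ with $c_w \in E$. I have shown that $c_w c_{w^{-1}} \in \cO^\times$. In particular $c_s \in \cO^\times$ for simple $s$, so $T_s \in \cA_\fs$. Taking products gives $T_w \in \cA_\fs$ for all $w$. Thus all $c_w$ lie in $\cO$, and so they are units.
\end{proof}

The next lemma rests on the Main Theorem of \cite{Ros}:

\begin{diamondtheorem}[Rostami]
Let $w$ be an element of an irreducible affine Weyl group that is not a translation.

There is a sequence of conjugations by simple reflections, each preserving length, which carries $w$ to an element $w'$ such that $|s w' s| = |w'| + 2$ for some simple reflection $s$.
\end{diamondtheorem}

\begin{lemma} \label{Ldiamond}
The center $Z(\cA_\fs)$ is a free $\cO$-module, and $Z(\cA_\fs \otimes R) = Z(\cA_\fs) \otimes R$ for every commutative $\cO$-algebra $R$.
\end{lemma}

\begin{proof}
I may assume that $J$ is not maximal. Let $\zeta = \sum \zeta_w T_w$ be central in $\cA_\fs \otimes R$. Comparing coefficients in $T_s \zeta = \zeta T_s$ gives
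\begin{align*}
\zeta_w &= \zeta_{sws} && \text{if } |sws| = |w| , \\
\zeta_w &= q_s \zeta_{sws} - (q_s - 1) \zeta_{ws} && \text{if } |sws| = |w| + 2 .
\end{align*}
Conjugate translations have equal length, so by the first equation they have equal coefficients. Let $\Lambda$ be the set of conjugacy classes of translations, and let
\begin{equation*}
\kappa_R : Z(\cA_\fs \otimes R) \longrightarrow R^{\oplus \Lambda}
\end{equation*}
record the coefficients of the translations. It suffices to prove that $\kappa_R$ is bijective for all $R$.

If $w$ is not a translation then, by the Diamond Property and the two equations, $\zeta_w$ is a $\Z$-linear combination of coefficients of longer elements. Since $\zeta$ has finite support, descending induction on length shows that every $\zeta_w$ is a $\Z$-linear combination of coefficients of translations. So $\kappa_R$ is injective. For the same reason, a central element over $E$ lies in $\cA_\fs$ as soon as its image under $\kappa_E$ is integral.

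Over $E$, the central elements of Bernstein and Lusztig \cite{Lus89} are linearly independent and indexed by $\Lambda$. The one indexed by a class of length $L$ is supported in lengths at most $L$ (see \cite{Hai}). Counting dimensions in lengths at most $L$ shows that the injective map $\kappa_E$ is surjective. By the previous paragraph $\kappa_\cO$ is then surjective, and therefore so is $\kappa_R$.
\end{proof}

\begin{lemma} \label{Lindex}
Let $(x, \fs)$ be an edge of $\Gamma$, and let $\zeta = \sum \zeta_w T_w \in Z(\cA_\fs)$. Then
\begin{equation*}
\iota_\fs \Big( \sum_{w \in W_{\fs, x}} \zeta_w T_w \Big) \equiv \iota_\fs(\zeta) \pmod{\ell^a} .
\end{equation*}
\end{lemma}

\begin{remark}
The right side does not involve $x$. This is why different hyperspecial vertices impose the \emph{same} congruence on the center.
\end{remark}

\begin{proof}
Write $\fs = (J, \rho)$, $\iota = \iota_\fs$ and $W_x = W_{\fs, x}$. For a finite subset $D \subset W_\fs$, set $T_D = \sum_{w \in D} T_w$ and $N(D) = \iota(T_D)$.

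I first find the valuation of $N(W_{\fs, J'})$ for $J \subset J' \subset S \setminus \{x\}$. The idempotent $T_{W_{\fs, J'}} / N(W_{\fs, J'})$ projects $R_J^{J'} \rho$ onto the irreducible constituent $\chi$ that corresponds to the index character. For $w \neq 1$ the operator $T_w$ has trace zero on $R_J^{J'} \rho$. Therefore
\begin{equation*}
N(W_{\fs, J'}) = \dim(R_J^{J'} \rho) / \chi(1) .
\end{equation*}
If $J'$ is small then this is a unit, by \eqref{Eorders}. If $J' = S \setminus \{x\}$ then $\chi(1)$ is prime to $\ell$ by \textbf{BT1} and \textbf{BT2}, so $N(W_x) \in \ell^a \cO^\times$.

For each simple reflection $s$ of $W_x$, the element $\zeta T_{W_x}$ is multiplied by $q_s$ under both left and right multiplication by $T_s$. Its coefficients are therefore constant on double cosets:
\begin{equation*}
\zeta T_{W_x} = \sum_{D \in W_x \backslash W_\fs / W_x} m_D T_D, \qquad m_D \in \cO .
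\end{equation*}
The coefficient $m_{W_x}$ is the left side of the desired congruence.

Let $d$ be the shortest element of a double coset $D \neq W_x$. The group $W_D = W_x \cap d W_x d^{-1}$ is a standard parabolic subgroup of $W_x$. It is proper, because $W_x$ is the stabilizer of a vertex and fixes no other point. So $N(W_D)$ is a unit. Moreover $N(D) = q_d N(W_x)^2 / N(W_D)$. Applying $\iota$ and dividing by $N(W_x)$ gives
\begin{equation*}
\iota(\zeta) = m_{W_x} + N(W_x) \sum_{D \neq W_x} \frac{m_D q_d}{N(W_D)} \equiv m_{W_x} \pmod{\ell^a} . \qedhere
\end{equation*}
\end{proof}

Fix $x \in X$. Set $B_x = u_x \cO[\sG_x]$, and let $\mathcal{N}_x$ be the set of non-cuspidal irreducible characters of $B_x$. By \textbf{BT1} it consists of the small branches and some characters of defect zero. For $c : \mathcal{N}_x \to E$, set $\hat{c} = \sum c(\chi) e_\chi$. Define
\begin{equation*}
Y_x = \{ c : \mathcal{N}_x \to E \ \mid \ \hat{c} \, e_J \in \cO[\sG_x] \text{ for all } J \subsetneq S \setminus \{x\} \} .
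\end{equation*}
An element $f \in Z(B_x)$ acts on each $\chi$ by a scalar $\omega_\chi(f)$. The function $\omega(f) : \chi \mapsto \omega_\chi(f)$ on $\mathcal{N}_x$ lies in $Y_x$, since $e_J$ kills the cuspidal characters.

\begin{lemma} \label{Ltree}
\begin{enumerate}
\item[(a)] $Y_x$ consists of the $\cO$-valued functions that are constant modulo $\ell^a$ on each small branch.
\item[(b)] $\omega(Z(B_x))$ consists of the $\cO$-valued functions that are constant modulo $\ell^a$ on the union of the small branches.
\end{enumerate}
\end{lemma}

\begin{proof}
I use two general facts. First, $\ell^a e_\chi$ is integral for every $\chi$, and $e_\chi$ is integral if $\chi$ has defect zero. Second, every endomorphism of a projective $\cO[\sG_x]$-lattice has trace in $\ell^a \cO$. To see the second fact, extend the endomorphism by zero to a free module, where every trace is a multiple of $|\sG_x|$.

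(b) Let $c$ be $\cO$-valued and congruent to $c_0$ on all small branches. Then $c = \omega(f)$ for
\begin{equation*}
f = c_0 u_x + \sum_{\chi \in \mathcal{N}_x} (c(\chi) - c_0) e_\chi ,
\end{equation*}
and $f$ is integral by the first fact.

Conversely, let $f \in Z(B_x)$. Suppose that the unipotent characters $\chi$ and $\chi'$ are joined by an edge. The trace of $f - \omega_{\chi'}(f)$ on that edge is
\begin{equation*}
( \omega_\chi(f) - \omega_{\chi'}(f) ) \, \chi(1) .
\end{equation*}
Suppose instead that $\chi$ and $\chi'$ are both joined to the exceptional vertex. Then the same number is the difference of the traces of $f - \omega_{\chi'}(f)$ on the two edges. In either case it lies in $\ell^a \cO$, and $\chi(1)$ is a unit. So $\omega_\chi(f) \equiv \omega_{\chi'}(f)$ modulo $\ell^a$. Since the tree is connected, (b) follows.

(a) A function $c$ lies in $Y_x$ iff $\hat{c}$ preserves each lattice $u_x \cO[\sG_x] e_J = R_J^x(u_J \cO[\sG_J])$. By \textbf{U1} and \eqref{Eorders}, these lattices have the same indecomposable summands as the lattices $R_J^x \rho_\cO$ for small cuspidal pairs $(J, \rho)$ with $J \subset S \setminus \{x\}$. All these lattices are projective.

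Every character of defect zero in $\mathcal{N}_x$ occurs as such a summand, and imposes only the condition $c(\chi) \in \cO$. No edge at the exceptional vertex occurs, because the exceptional characters are cuspidal. Let $\chi_0, \ldots, \chi_r$ be the branch of $(J, \rho)$, and let $n_i$ be the multiplicity in $R_J^x \rho_\cO$ of the edge joining $\chi_i$ to $\chi_{i+1}$. By \textbf{BT2}, $n_0 = 1$ and $n_{i-1} + n_i = \binom{r}{i}$. Hence $n_i = \binom{r-1}{i} > 0$ for $i < r$. So every edge inside a small branch occurs.

Finally, $\hat{c}$ preserves the edge joining $\chi_i$ to $\chi_{i+1}$ iff $c(\chi_i)$ and $c(\chi_{i+1})$ are integral and congruent modulo $\ell^a$. Sufficiency follows from the first fact, and necessity from the trace computation above.
\end{proof}

\section{Proof of Main Theorem} \label{Sproof}

Throughout this section, $R$ is a commutative $\cO$-algebra.

\subsection{Case: the small faces} \label{SSsmall}

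Let $\Pi = \bigoplus_\fs \Pi_\fs$, where the sum is over the finitely many small cuspidal pairs. Let $Z_R$ be the center of $\End_G(\Pi \otimes R)$. By \textbf{U2} and Lemma \ref{Ldiamond},
\begin{equation} \label{Ebasechange}
Z_R = \prod_\fs Z(\cA_\fs \otimes R) = Z_\cO \otimes R .
\end{equation}

An element $\zeta \in Z_R$ acts on every direct summand of a finite sum of copies of $\Pi \otimes R$, and these actions commute with all maps between such summands. For small $J$, the module $\cH_R u_J$ is such a summand, by \textbf{U1} and \eqref{Eorders}. So $\zeta$ acts on it as right multiplication by an element
\begin{equation*}
\zeta_J \in u_J \cH_R u_J .
\end{equation*}
By naturality, the $\zeta_J$ satisfy the conditions of a compatible family that involve only small faces. Their formation commutes with base change. They also determine $\zeta$, because each $\Pi_\fs \otimes R$ is a summand of some $\cH_R u_J$ with $J$ small.

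An element $z \in \fU_R$ acts on $\Pi \otimes R$ by some $\zeta \in Z_R$, and then $z_J = \zeta_J$ for all small $J$. I say that $z$ \emph{extends} $\zeta$.

Over $E$, every $\zeta$ has an extension. Indeed, by \textbf{U1}, the category cut out by $u$ is generated by the projective modules $\Pi \otimes E$ and $\ind_{P_x}^G \chi$, where $\chi$ runs over the cuspidal characters of the $B_x$. By \textbf{U2}, there is a unique $\tilde{\zeta} \in \fU_E$ that extends $\zeta$ and kills each $\ind_{P_x}^G \chi$.

\subsection{Case: outside a hyperspecial subgroup} \label{SSoutside}

Fix $x \in X$ and let $v$ be the vertex fixed by $P_x$. For $g \notin P_x$, let $\tau(g)$ be the facet that contains an initial open segment of the geodesic from $v$ to $g^{-1} v$. It has positive dimension, so it is a translate of a small face. For $\zeta \in Z_R$, define a function on $G$ by
\begin{equation*}
\zeta_x^\out(g) = \zeta_{\tau(g)}(g) \ \text{ if } g \notin P_x , \qquad \zeta_x^\out(g) = 0 \ \text{ if } g \in P_x .
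\end{equation*}

\begin{prop} \label{Poutside}
Fix $\zeta \in Z_R$.
\begin{enumerate}
\item[(a)] If $z \in \fU_R$ extends $\zeta$ then $z_x|_{G \setminus P_x} = \zeta_x^\out$.
\item[(b)] Whether or not $\zeta$ extends, $\zeta_x^\out$ lies in $u_x \cH_R u_x$, is invariant under conjugation by $P_x$, and satisfies $\zeta_x^\out e_J = \zeta_J|_{G \setminus P_x}$ for all $J \subsetneq S \setminus \{x\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $g \notin P_x$ and $\tau = \tau(g)$. Since $\tau$ meets the geodesic from $v$ to $g^{-1} v$, \cite[Proposition I.3.1]{SS} gives $P_\tau^+ \subset (g^{-1} P_x^+ g) P_x^+$. Hence $g P_\tau^+ \subset P_x^+ g P_x^+$, and $z_x$ is constant on $g P_\tau^+$. Therefore
\begin{equation*}
z_x(g) = (z_x e_\tau)(g) = z_\tau(g) = \zeta_\tau(g) .
\end{equation*}

(b) First let $R = \cO$. The function $\zeta_x^\out$ is $\cO$-valued by its definition, and by (a) it equals $\tilde{\zeta}_x|_{G \setminus P_x}$. Convolution with a function supported on $P_x$ commutes with restriction to $G \setminus P_x$. So the assertions follow from the fact that $\tilde{\zeta}$ is a compatible family.

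The assertions are linear in $\zeta$ and are preserved by base change. By \eqref{Ebasechange} they therefore hold for every $R$.
\end{proof}

\subsection{Case: inside a hyperspecial subgroup} \label{SSinside}

Let $\zeta \in Z_\cO$. The function $\tilde{\zeta}_x|_{P_x}$ is central in $E[\sG_x]$. Let $c_x(\zeta)$ be the function on $\mathcal{N}_x$ that records the scalars by which it acts. For $J \subsetneq S \setminus \{x\}$,
\begin{equation} \label{Ecx}
\widehat{c_x(\zeta)} \, e_J = \zeta_J|_{P_x} .
\end{equation}
The right side is integral, so $c_x(\zeta) \in Y_x$. This defines a map of free $\cO$-modules
\begin{equation*}
\partial : Z_\cO \oplus \bigoplus_{x \in X} Z(B_x) \longrightarrow \bigoplus_{x \in X} Y_x , \qquad \partial( \zeta, (f_x) ) = \big( \omega(f_x) - c_x(\zeta) \big)_x .
\end{equation*}

\begin{prop} \label{Pkernel}
There is an isomorphism $\fU_R \cong \ker(\partial \otimes R)$, natural in $R$. It sends $z$ to $(\zeta, (z_x|_{P_x}))$, where $z$ extends $\zeta$.
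\end{prop}

\begin{proof}
The center of a block of a finite group commutes with base change. So the source of $\partial \otimes R$ is $Z_R \oplus \bigoplus_x Z(B_x \otimes R)$, by \eqref{Ebasechange}.

By \S\ref{SSsmall} and Proposition \ref{Poutside}(a), every $z \in \fU_R$ has the form
\begin{equation*}
z_J = \zeta_J \ \text{ for small } J , \qquad z_x = f_x + \zeta_x^\out \ \text{ for } x \in X ,
\end{equation*}
for unique $\zeta \in Z_R$ and $f_x \in Z(B_x \otimes R)$. By Proposition \ref{Poutside}(b), these formulas define an element of $\fU_R$ iff
\begin{equation} \label{Eresidual}
f_x e_J = \zeta_J|_{P_x} \quad \text{for all } x \in X \text{ and all } J \subsetneq S \setminus \{x\} .
\end{equation}

The map $Y_x \to \bigoplus_J \cO[\sG_x]$, $c \mapsto (\hat{c} \, e_J)_J$, is injective because the characters in $\mathcal{N}_x$ are not cuspidal. Its cokernel is torsion-free by the definition of $Y_x$. It is therefore split injective, and it stays injective after tensoring with $R$. By \eqref{Ecx}, condition \eqref{Eresidual} is thus equivalent to $(\partial \otimes R)(\zeta, (f_x)) = 0$.
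\end{proof}

Set $A = \cO / \ell^a \cO$. By Lemma \ref{Ltree}(a), an element $(c_x)$ of $\bigoplus Y_x$ defines an $A$-valued function on the edges of $\Gamma$. Its value at $(x, \fs)$ is the class of $c_x$ on the branch of $\fs$.

\begin{prop} \label{Pcokernel}
This construction induces an isomorphism $\coker(\partial) \cong H^1(\Gamma, A)$.
\end{prop}

\begin{proof}
By Lemma \ref{Ltree}, the map from $\bigoplus Y_x$ to the functions on edges is surjective, and its kernel lies in $\bigoplus \omega(Z(B_x))$. By the same lemma, the image of $\bigoplus Z(B_x)$ consists of the functions whose value at $(x, \fs)$ depends only on $x$.

It remains to find the image of $Z_\cO$. Let $(x, \fs)$ be an edge, with $\fs = (J, \rho)$, and let $\zeta \in Z_\cO$ have $\fs$-component $\zeta_\fs = \sum \zeta_w T_w$. The functions in $\Pi_\fs \otimes E$ supported on $P_x$ form the representation $V = R_J^x \rho$. Consider the endomorphism of $V$ obtained by applying $\tilde{\zeta}$ and then restricting to $P_x$. On one hand it is the action of $\tilde{\zeta}_x|_{P_x}$. On the other hand it is $\sum_{w \in W_{\fs, x}} \zeta_w T_w$. Evaluating on the constituent $\chi_0$ of \textbf{BT2} and applying Lemma \ref{Lindex} gives
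\begin{equation*}
c_x(\zeta)(\chi_0) \equiv \iota_\fs(\zeta_\fs) \pmod{\ell^a} .
\end{equation*}
The components $\zeta_\fs$ can be chosen independently, and $\iota_\fs(1) = 1$. So the image of $Z_\cO$ consists of the functions whose value at $(x, \fs)$ depends only on $\fs$.

Orient every edge from $\fs$ to $x$. The two images together are exactly the coboundaries of $\Gamma$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The image of $\partial$ is a submodule of a finitely generated free module, so it is free. Hence the source of $\partial$ splits as $\ker(\partial) \oplus \operatorname{im}(\partial)$, and there is a natural exact sequence
\begin{equation*}
0 \longrightarrow \ker(\partial) \otimes R \longrightarrow \ker(\partial \otimes R) \longrightarrow \Tor_1^\cO(\coker \partial, R) \longrightarrow 0 .
\end{equation*}
By Proposition \ref{Pkernel}, the first two terms are $\fU_\cO \otimes R$ and $\fU_R$. By Proposition \ref{Pcokernel}, the third is $R[\ell^a]^{\oplus b}$, where $b$ is the first Betti number of $\Gamma$.

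The edges at $\iw$ form a tree containing all of $X$. Therefore
\begin{equation*}
b = \sum_{\fs \neq \iw} ( \deg \fs - 1 ) ,
\end{equation*}
where $\deg \fs$ is the number of edges at the vertex $\fs$. I now read off the degrees from \textbf{BT3} and the affine Dynkin diagrams, with nodes numbered as in Bourbaki.
\begin{itemize}
\item In type $B_n$, $n \geq 3$, one has $X = \{0, 1\}$. The only subdiagram of type $B_2$ avoids both nodes. So $b = 1$.

\item In type $C_n$, $n \geq 3$, one has $X = \{0, n\}$. There are two subdiagrams of type $B_2$, and each avoids exactly one of these nodes. So $b = 0$.

\item In type $D_n$, $n \geq 5$, one has $X = \{0, 1, n-1, n\}$. There are two subdiagrams of type $D_4$, and each avoids exactly two of these nodes. So $b = 2$.

\item In type $E_6$, the only subdiagram of type $D_4$ avoids all three nodes of $X$. So $b = 2$.

\item In type $E_7$, the subdiagrams of types $D_4$ and $E_6$ are unique and avoid both nodes of $X$. They carry three cuspidal pairs in total. So $b = 3$.

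\item In types $E_8$, $F_4$ and $G_2$ the set $X$ has one element, and in types $A_n$, $B_2$ and $D_4$ there is no vertex $\fs \neq \iw$. So $b = 0$. \qedhere
\end{itemize}
\end{proof}

\begin{remark}
The same computation describes the integral center. An element $\zeta \in Z_\cO$ extends to $\fU_\cO$ iff the numbers $\iota_\fs(\zeta_\fs)$, for $\fs$ a vertex of $\Gamma$, are all congruent modulo $\ell^a$.
\end{remark}

\section{Application to Reduction Modulo $\ell$} \label{Sapplication}

Fix $x \in X$. Let $\epsilon \in \Q[\sG_x]$ be the sum of the $e_\chi$ over the constituents $\chi$ of the permutation representation of $\sG_x$ on its flag variety. Then $f = \ell^a \epsilon$ is a central element of $\Z_\ell[\sG_x]$.

The element $\epsilon$ equals $\hat{c}$, where $c$ is the characteristic function of the Harish-Chandra series of $\iw$. By Lemma \ref{Ltree}(a), $c \in Y_x$. So $\epsilon e_J$ is integral for all $J \subsetneq S \setminus \{x\}$, and $f e_J \equiv 0$ modulo $\ell$. The formulas
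\begin{equation*}
\bar{z}_x = f \bmod \ell , \qquad \bar{z}_J = 0 \ \text{ for } J \neq S \setminus \{x\}
\end{equation*}
therefore define a compatible family over $\F_\ell$. By Lemma \ref{Lfamilies}, it is an element $\bar{z}$ of $\fZ_{\F_\ell}$.

\begin{corollary}
If $b > 0$ then $\bar{z}$ is not the reduction of any element of $\fZ_{\Z_\ell}$.
\end{corollary}

\begin{proof}
Suppose that $\bar{z}$ has a lift. Project the lift to depth zero, extend scalars to $\cO$, and multiply by $u$. Since $u_x f = f$, this produces an element of $\fU_\cO$ whose image in $\fU_{\cO / \ell}$ is $\bar{z}$.

Let $y_0$ be the element of the source of $\partial$ whose $Z(B_x)$-component is $f$ and whose other components vanish. By Proposition \ref{Pkernel}, there is an element $y$ of the source with $\partial(y_0 - \ell y) = 0$. Since $\partial y_0 = \ell^a c$ and the target is torsion-free, $\partial y = \ell^{a-1} c$.

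Under Proposition \ref{Pcokernel}, $c$ corresponds to the characteristic function of the edge $(x, \iw)$. So $\ell^{a-1}$ times this function is a coboundary with values in $\cO / \ell^a \cO$. In each type with $b > 0$, the list in \S\ref{SSinside} provides a pair $\fs \neq \iw$ that is joined both to $x$ and to some $x' \neq x$. A coboundary has alternating sum zero around the cycle $\iw, x, \fs, x'$. The alternating sum of the function above is $\pm \ell^{a-1}$, which is nonzero in $\cO / \ell^a \cO$. This is a contradiction.
\end{proof}

The group $\Spin_7$ has type $B_3$ and Coxeter number $6$, and $3$ has order $6$ modulo $7$. This gives the example stated in the introduction.

\section{Pictures} \label{Sfigures}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.15]
\draw (0,0) -- (6,0);
\foreach \i in {0,1,2,3,5,6} \draw[fill=white] (\i,0) circle (0.09);
\fill (4,0) circle (0.13);
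\node at (0,0.35) {$1$};
\node at (3,0.35) {$\mathrm{St}$};
\node at (1.5,-0.45) {branch of $\iw$};
\node at (5.5,-0.45) {branch of $\fs$};
\end{tikzpicture}
\caption{The Brauer tree of the principal block of $\Spin_7(\F_q)$ at a Coxeter prime. The black vertex is exceptional, and $\fs$ is the cuspidal pair of type $B_2$. Induced representations do not see the two edges at the black vertex. Those two edges force a congruence between the branches.}
\end{figure}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.1]
\node (i) at (-1.6,0) {$\iw$};
\node (s) at (1.6,0) {$\fs$};
\node (x) at (0,0.9) {$x$};
\node (y) at (0,-0.9) {$x'$};
\draw (i) -- (x) -- (s) -- (y) -- (i);
\end{tikzpicture}
\caption{The branch graph of $\Spin_7$. The two hyperspecial vertices impose the same congruence between $\iw$ and $\fs$. The repetition changes nothing over $\cO$, but it leaves one extra solution modulo $\ell$.}
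\end{figure}

\end{document}
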